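\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{float}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\mg}[1]{\mathcal{M}_{#1}}
\newcommand{\mgbar}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{observation}[theorem]{Observation}

\title[The integral tautological ring of $\mg{g,n}$]{The integral tautological ring of $\mg{g,n}$ in degrees $g$ and above}
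\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral tautological ring of $\mg{g,n}$ vanishes above degree $g$ exactly when $n\geq 2g+3$. Its degree $g$ part is then a nonzero cyclic group, of order dividing twice the denominator of the Bernoulli number $B_{2g}$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Contents}
The \textit{integral tautological ring} $\cR(\mg{g,n})$ is the subring of the integral Chow ring of $\mg{g,n}$ generated by the $\psi$ and $\kappa$ classes. Put
$$
N_g=\prod_{p\text{ odd}}p^{\lfloor 2g/(p-1)\rfloor},\qquad
\den(B_{2g})=\prod_{(p-1)\mid 2g}p,
$$
where $p$ runs over primes. We prove vanishing, socle and proportionality statements for this ring in every genus.

\begin{theorem}\label{main}
Let $g,n\geq1$. Over a field of characteristic other than 2:
\begin{enumerate}[label=(\alph*)]
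\item If $n\geq 2g+3$, then $\cR^d(\mg{g,n})=0$ for all $d>g$. If $n\leq 2g+2$, then no monomial in the $\psi$ classes is zero.
\item If $n\geq 2g+3$, then $\cR^g(\mg{g,n})$ is cyclic, and has a generator $\eta$ such that
$$
\psi_1^{d_1}\cdots\psi_n^{d_n}=\frac{N_g}{\prod_i(2d_i+1)!!}\,\eta\qquad\text{whenever }\textstyle\sum_i d_i=g.
$$
\item The order of $\eta$ is even and divides $2\den(B_{2g})$. In characteristic zero, it is divisible by every prime $p\mid\den(B_{2g})$ with $p(p-1)>2g$.
\end{enumerate}
\end{theorem}

Thus for $n\geq2g+3$, a monomial in the $\psi$ classes vanishes if and only if its degree exceeds $g$. The vanishing in (a), part (b), and the upper bound in (c) also hold in characteristic 2. There are consequences for few marked points and for surface bundles.

\begin{corollary}\label{consequences}
Let $g\geq1$.
\begin{enumerate}[label=(\alph*)]
\item For $1\leq n\leq 2g+2$ and $d>g$, the group $\cR^d(\mg{g,n})$ is killed by $(4g)!/(2g-3+n)!$.
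\item Let $\Gamma$ be the mapping class group of a genus $g$ surface with one boundary component. Then $\kappa_{j_1}\cdots\kappa_{j_m}=0$ in $H^*(\Gamma;\Z)$ whenever $j_1+\dots+j_m\geq g$.
\end{enumerate}
\end{corollary}

We begin with the relations that come from line bundles of degree $2g-1$, and deduce the vanishing. After an algebraic aside, we solve these relations in degree $g$. We then detect $\eta$ modulo 2 using Weierstrass points, and modulo an odd prime $p$ using an operator which lowers the genus by $(p-1)/2$.

\subsection{History}
Tautological classes were introduced by Mumford \cite{Mum83}. With \textit{rational} coefficients, Looijenga \cite{Loo95} proved the vanishing on $\mg g$ conjectured by Faber \cite{Fab99}. On $\mg{g,n}$ the rational tautological ring is zero in degrees $d\geq g$, by Ionel \cite{Ion02} in cohomology and Graber-Vakil \cite{GV05} in Chow. Degree $g-1$ was computed in \cite{BSZ16}. Theorem \ref{main} shows that Ionel's theorem always fails integrally in degree $g$. In higher degrees it holds as soon as $n$ is large enough to rule out automorphisms.

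Integral Chow rings of stacks \cite{EG98} have been computed in low genus, as in \cite{Vis98, Lar21, Bis26}, and for hyperelliptic curves with few markings \cite{Lan24}. Our starting point is Bishop's paper \cite{Bis23}, which defines the integral tautological ring in genus one and shows that
$$
\cR(\mg{1,n})=\Z[\lambda_1]/(12\lambda_1,\lambda_1^2)\quad\text{for }n\geq5,
$$
while $\lambda_1$ is not nilpotent for $n\leq4$. In genus one $\psi_i=\lambda_1$ and $\kappa_j=0$, so the two definitions agree. The numbers 5 and 12 are the first values of $2g+3$ and $2\den(B_{2g})$.

In arbitrary genus, the integral results that we know of concern particular classes. Following Morita, Randal-Williams \cite{RW12} bounds the order of the $(g+1)$st power of a theta class. Jekel and Jim\'enez Rolland \cite{JJ24} bound the order of $\psi_1^g$ on $\mg{g,1}$ from below, and \cite{Hod26} treats the orders of Hodge classes. The double factorials in Theorem \ref{main}(b) also occur as coefficients of the $g$-nodal rational stratum in rational boundary formulas for $\psi$ monomials. This was conjectured by Kimura and Liu and proved by Janda and Wang \cite{JW26}.

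We do not determine the order of $\eta$ completely. The factor 4 and the odd primes with $p(p-1)\leq2g$ remain undecided, and we expect the upper bound to be attained. It is attained in genus one, where $\Pic(\mg{1,n})=\Z/12$ \cite{FV20}.

\begin{figure}[H]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{| c | c | c | c | c | c | c |}
\hline
genus & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
order divides & 12 & 60 & 84 & 60 & 132 & 5460\\
\hline
order is divisible by & 6 & 30 & 14 & 10 & 22 & 910\\
\hline
\end{tabular}
\caption{The bounds of Theorem \ref{main}(c) in characteristic zero.}
\end{center}
\end{figure}

\subsection{The denominator problem}
A divisor $\sum a_is_i$ of suitable degree, supported on marked points, gives a relation which depends polynomially on the $a_i$. Rationally one may extract the coefficients of this polynomial, as in \cite{RW12, CGJZ18}. Doing so requires dividing by factorials, which loses the torsion.

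We use the Chern classes of Picard bundles \cite{Mat61}. For effective divisors, the resulting relations are Serre dual to those of \cite{Fab99}. The point is that a marking of multiplicity $-1$ lowers the degree of the divisor without changing these Chern classes. With $2g+3$ markings, this gives enough freedom to reach every monomial by \textit{integer} combinations of relations.

\subsection{Conventions}
Chow groups are integral and are those of \cite{EG98}. The base field is arbitrary unless we say otherwise. Let $\pi:\cC\to\mg{g,n}$ be the universal curve, with sections $s_i$ whose images are $D_i$, and let $K=c_1(\omega_\pi)$. Then $\psi_i=s_i^*K$ and $\kappa_j=\pi_*K^{j+1}$, so that $\kappa_0=2g-2$. The logarithmic classes $\kappa_j+\sum\psi_i^j$ would give the same ring.

We write $[\alpha]_d$ for the degree $d$ part of $\alpha$. The \textit{order} of a power series is the least degree occurring in it. For $a\in\Z^n$ we put $|a|=\sum a_i$.

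\section{Relations from Picard bundles}

\begin{definition}
Define $\phi_a\in\Z[[z]]$ for all $a\in\Z$ by
$$
\phi_0=1,\qquad \phi_a=(1+az)\,\phi_{a-1}.
$$
In particular $\phi_{-1}=1$ and $\phi_{-2}=1/(1-z)$. For $a\in\Z^n$ put $\phi_a=\prod_i\phi_{a_i}(z_i)$.
\end{definition}

Let $\rho:C\to S$ be a family of smooth genus $g\geq1$ curves over a smooth quotient stack, with sections $s_i$ which are allowed to meet. Let $\mathbb E$ be the Hodge bundle, and put $\delta_{ij}=c_1(s_j^*\mathcal O(s_i))$ and
$$
P=c(\mathbb E)^{-1},\qquad
\Omega(a)=c\Big(\big(R\rho_*\mathcal O(\textstyle\sum a_is_i)\big)^\vee\Big).
$$

\begin{lemma}\label{picard}
Let $\mathbf 1_j$ denote the $j$th unit vector.
\begin{enumerate}[label=(\alph*)]
\item $\Omega(0)=P$, and $\Omega(a)=\Omega(a-\mathbf 1_j)\big(1+a_j\psi_j-\sum_{i\neq j}a_i\delta_{ij}\big)$.
\item If $|a|=2g-1$, then $[\Omega(a)]_d=0$ for $d>g$.
\item If moreover all $a_i\geq0$, then $[\Omega(a)]_g=0$.
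\end{enumerate}
In particular, $\Omega(a)=P\phi_a(\psi)$ on $\mg{g,n}$.
\end{lemma}

\begin{proof}
Put $L=\mathcal O(\sum a_is_i)$. Part (a) follows from $R\rho_*\mathcal O=\mathcal O-\mathbb E^\vee$ and the sequence $0\to L(-s_j)\to L\to L|_{s_j}\to0$. If $|a|=2g-1$, then $R\rho_*L$ is a vector bundle of rank $g$. If the divisor is also effective, the function 1 is a nowhere vanishing section of this bundle.
\end{proof}

\begin{lemma}\label{span}
Let $k\geq0$.
\begin{enumerate}[label=(\alph*)]
\item The $\phi_b$ with $b\geq0$ span $\Z[[z]]/(z^{k+1})$.
\item If $n\geq2k+1$ and $c\in\Z$, the $\phi_a$ with $a\in\Z^n$ and $|a|=c$ span $\Z[[z_1,\dots,z_n]]$ modulo series of order greater than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups are finitely generated, so we may work modulo a prime $p$. It suffices to show that each monomial of degree at most $k$ is the lowest degree part of some element of the span.

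Suppose that $e$ of the integers $c+1,\dots,c+l$ are prime to $p$. The span of $\phi_c,\dots,\phi_{c+l}$ is then $\phi_c$ times the space of polynomials of degree at most $e$. It therefore contains a series $z^j+O(z^{j+1})$ for each $j\leq e$. This proves (a).

Now take a block of $l+1$ variables. For $0\leq i\leq l$, give the first variable multiplicity $c+i$, give $i$ of the others multiplicity $-1$, and give the rest multiplicity 0. The total is always $c$, and we obtain $\phi_c,\dots,\phi_{c+l}$ in the first variable. No two consecutive integers are both divisible by $p$. Hence we can obtain $z^j+O(z^{j+1})$ from a block of size $2j+1$ with any total, and from a block of size $2j$ with total 0.

Given a monomial $\prod z_i^{d_i}$ of degree at most $k$, choose disjoint blocks of size $2d_i$ with first variable $z_i$, for those $i$ with $d_i>0$. Enlarge one block by one variable and give it total $c$. (For the monomial 1, use a single block of size one.) Give the other blocks total 0, and the unused variables multiplicity 0. This requires at most $2k+1$ variables, and the product over the blocks is the series we want.
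\end{proof}

\section{The case $d>g$}

\begin{definition}
Let $T^d_m\subseteq\CH^d(\mg{g,n})$ be spanned by the classes $[P\mu]_d$, where $\mu$ is a monomial in the $\psi_i$ times at most $m$ of the $\kappa_j$. Put $T^d_{-1}=0$.
\end{definition}

Since $[P\mu]_d=\mu$ when $\mu$ has degree $d$, we have $\cR^d\subseteq\bigcup_mT^d_m$.

\begin{proposition}\label{kappa}
Let $n\geq2g+3$. If $m\geq0$ and $d+m>g$, then $T^d_m=T^d_{m-1}$.
\end{proposition}

\begin{proof}
First let $\mu$ be a $\psi$ monomial of degree $g+1$. By Lemma \ref{span}(b), it agrees up to higher order with an integer combination of the $\phi_a(\psi)$ with $|a|=2g-1$. Hence $\mu$ is a combination of the classes $[\Omega(a)]_{g+1}$, which vanish. So all $\psi$ monomials of degree greater than $g$ are zero. By Lemma \ref{span}(b) again, the $\phi_a(\psi)$ with any fixed value of $|a|$ span the whole ring generated by the $\psi_i$.

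Let $\cC^m\to\mg{g,n}$ be the $m$th fiber power of $\cC$. The curve over $\cC^m$ has $m$ additional sections, with cotangent classes $K_1,\dots,K_m$. Give them multiplicities $b\in\Z^m$. By Lemma \ref{picard}(a),
$$
\Omega(a,b)=P\Big(\phi_a(\psi)\prod_l\phi_{b_l}(K_l)+\Delta\Big),
$$
where $\Delta$ is an integral series in the cotangent and diagonal classes, each term of which contains a diagonal class.

Every nonempty diagonal is a copy of $\cC^{m-1}$. On it, each cotangent or diagonal class restricts to zero or, up to sign, to another such class. By induction on $m$, each term of $\Delta$ therefore pushes forward to a multiple of a monomial with fewer than $m$ factors $\kappa_j$. Pushing forward $[\Omega(a,b)]_{d+m}=0$ now gives
$$
\Big[P\phi_a(\psi)\prod_l\pi_*\phi_{b_l}(K)\Big]_d\in T^d_{m-1}\qquad\text{for }|a|+|b|=2g-1.
$$
Fix $b$ and vary $a$. By the first paragraph, we may replace $\phi_a(\psi)$ by any $\psi$ monomial. Then vary $b$. By Lemma \ref{span}(a), we may replace each $\phi_{b_l}(K)$ by any power of $K$. Hence $T^d_m\subseteq T^d_{m-1}$.
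\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $n\geq2g+3$ and $d>g$, the Proposition gives $T^d_m=0$ for all $m$.

For $n\leq2g+2$, pass to the algebraic closure and mark $n$ Weierstrass points of a hyperelliptic curve. (In genus one we mean the ramification points of a double cover of $\mathbb P^1$.) The involution gives a map $B\mu_2\to\mg{g,n}$, under which every $\psi_i$ pulls back to $t\in\CH(B\mu_2)=\Z[t]/(2t)$.
\end{proof}

\begin{note}
Replacing $\mathcal O$ by $\omega$ in the definition of $\Omega$ replaces $P$ by $c(\mathbb E^\vee)$ and each $\phi_{a_i}$ by $\phi_{a_i-1}$. The same proof then shows that $\lambda_j\cdot\cR^d(\mg{g,n})=0$ for $j+d>g$ and $n\geq2g+3$. We make no claim about products of several $\lambda$ classes.
\end{note}

\section{Aside: Admissible maps}
This section is purely algebraic. We solve the relations of Lemma \ref{picard}(c) under the assumption that the marked points are interchangeable. We use variables $u_0,u_1,\dots$ and $z_0,z_1,\dots$, finitely many at a time.

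\subsection{A Gaussian bracket}
Define a linear map $\br{\cdot}$ from Laurent polynomials in the $u_i$ to power series in the $z_i$ by $\br{u^a}=\phi_a$. It is multiplicative on factors in disjoint sets of variables. Put $v_i=u_i-1$, and let $\m$ be the ideal generated by the $v_i$.

\begin{lemma}\label{gauss}
If $f\in\m^k$, then $\br f$ has order at least $k/2$. In one variable,
$$
\br{v^{2j}}=(2j-1)!!\,z^j+O(z^{j+1}),\qquad
\br{v^{2j-1}}=\tfrac13(2j+1)!!\,z^j+O(z^{j+1}).
$$
\end{lemma}

\begin{proof}
The identity $\phi_{a+1}-\phi_a=(a+1)z\phi_a$ says that
\begin{equation}\label{parts}
\br{vf}=z\br{(uf)'}.
\end{equation}
The bound on the order follows by induction on $k$. Taking $f=v^k$ gives $\br{v^{k+1}}=z\big((k+1)\br{v^k}+k\br{v^{k-1}}\big)$, and the leading terms follow by induction as well.
\end{proof}

So for $f\in\m^{2j}$, we compute $[\br f]_j$ from the degree $2j$ part of $f$ in the $v_i$. We discard the monomials with an odd exponent, and replace $v_i^{2k}$ by $(2k-1)!!\,z_i^k$.

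\begin{observation}\label{taylor}
A homogeneous Laurent polynomial of degree $k\geq0$ is the sum of a homogeneous \textit{polynomial} of degree $k$ and an element of $\m^{k+1}$. To see this, pick one of its variables $u_0$, divide by $u_0^k$, and take the Taylor expansion in the $u_i/u_0-1$.
\end{observation}

\subsection{The universal admissible map}

\begin{definition}
A homomorphism $\Phi$ from $\Z[z_0,z_1,\dots]$ to an abelian group is \textit{admissible} if:
\begin{itemize}
\item it is invariant under permutations of the variables,
\item it kills monomials of degree greater than $g$, and so extends to power series,
\item and $\Phi\br f=0$ for every homogeneous polynomial $f$ of degree $2g-1$.
\end{itemize}
\end{definition}

Let $G_g$ be the target of the universal admissible map. It is finitely generated. For $\sum j_i=g$, write $\beta_{j_1}\beta_{j_2}\cdots$ for the image of $z_1^{j_1}z_2^{j_2}\cdots$ in $G_g$, with the convention $\beta_0=1$.

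\begin{lemma}\label{beta}
The group $G_g$ is spanned by the products $\prod_i(2j_i-1)!!\,\beta_{j_i}$ with $\sum j_i=g$. For $1\leq j\leq g$, the relation
\begin{equation}\label{step}
\tfrac13(2j+1)!!\,\beta_j=(2j-1)!!\,\beta_1\beta_{j-1}
\end{equation}
holds after multiplication by any monomial in the $\beta_i$ of weight $g-j$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the universal map. By Lemma \ref{span}(b), $G_g$ is spanned by the $\Phi\br f$ with $f$ a homogeneous Laurent polynomial of degree $2g-1$. By Observation \ref{taylor} we may instead take $f\in\m^{2g}$. The first claim now follows from Lemma \ref{gauss}.

Put $q=\prod_{i=1}^{2j-1}(u_0-u_i)\in\m^{2j-1}$. Let $f$ be a homogeneous Laurent polynomial of degree $2g-2j$ in other variables. By Observation \ref{taylor}, $qf$ is the sum of a homogeneous polynomial of degree $2g-1$ and a product $qf_1$ with $f_1\in\m^{2g-2j+1}$. The series $\br{qf_1}=\br q\br{f_1}$ has order at least $j+(g-j+1)$. Hence $\Phi(\br q\br f)=0$.

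By Lemma \ref{span}(b), it follows that $\Phi$ kills $[\br q]_j$ times any monomial of degree $g-j$ in the other variables. Finally, Lemma \ref{gauss} gives
$$
[\br q]_j=\tfrac13(2j+1)!!\,z_0^j-(2j-3)!!\,z_0^{j-1}(z_1+\dots+z_{2j-1}),
$$
which is \eqref{step}.
\end{proof}

\begin{lemma}\label{model}
There is an admissible map to $\Q$ which sends each monomial $\prod z_i^{d_i}$ of degree $g$ to $\prod1/(2d_i+1)!!$.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}, the bracket extends continuously to $\Q[[v]]\to\Q[[z]]$. Put $F=u-1-\log u$. Applying \eqref{parts} to $F^{k-1}/u$ shows inductively that $\br{(F^k)'}=0$ for $k\geq1$. The series $(F^k)'$ has order $2k-1$, so these series and the $v^{2j}$ form a topological basis of $\Q[[v]]$. The $\br{v^{2j}}$ form a topological basis of $\Q[[z]]$.

Let $x=\tau/(1-e^{-\tau})$ and $y=\tau/(e^\tau-1)$. Then $x-y=\tau=\log(x/y)$, so $F(x)=F(y)$. Integration from $y$ to $x$ therefore kills each $(F^k)'$. Hence there is a continuous linear map $L:\Q[[z]]\to\Q[[\tau]]$ with
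$$
L\br f=\frac1\tau\int_y^xf\,du.
$$
We have $L(1)=1$. Since $x,y=1\pm\tau/2+O(\tau^2)$, taking $f=v^{2j}$ gives
$$
L(z^j)=\frac{\tau^{2j}}{4^j(2j+1)!!}+O(\tau^{2j+1}).
$$
Put $\sigma=x/y-1=\tau+O(\tau^2)$. Send any monomial $\prod z_i^{d_i}$ to the coefficient of $\sigma^{2g}$ in $4^gy^{1-2g}\prod L(z^{d_i})$. This map is symmetric, vanishes in degrees greater than $g$, and has the stated values in degree $g$. For $a\geq0$, the series $L(\phi_a)=(x^{a+1}-y^{a+1})/((a+1)(x-y))$ is $y^a$ times a polynomial of degree $a$ in $\sigma$. This gives the third condition.
\end{proof}

\begin{proposition}\label{universal}
The map of Lemma \ref{model} identifies $G_g$ with $\frac1{N_g}\Z$.
\end{proposition}

\begin{proof}
Iterating \eqref{step} gives $\frac13(2j+1)!!\,\beta_j=3^{j-1}\beta_1^j$. Hence $G_g\otimes\Z_{(2)}$ is generated by $\beta_1^g$.

Let $p=2h+1$ be an odd prime. Then $p$ divides $(2j-1)!!$ for $j>h$. By Lemma \ref{beta} and Nakayama's lemma, $G_g\otimes\Z_{(p)}$ is generated by monomials in $\beta_1,\dots,\beta_h$. For $p=3$ the only such monomial is $\beta_1^g$. For $p\geq5$ we have, up to units, $\beta_j=\beta_1^j$ for $j<h$ and $\beta_1^h=p\beta_h$. In both cases $\beta_h^r\beta_1^{g-rh}$ is a generator, where $r=\lfloor g/h\rfloor$.

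The image of this generator in $\Q$ has $p$-adic valuation $-r$, and the image of $\beta_1^g$ is a 2-adic unit. So $G_g\to\Q$ is injective at every prime, with the stated image.
\end{proof}

\section{The case $d=g$}
Throughout this section $n\geq2g+3$. For a series $f$ in the $z_i$ and $\kappa_j$, put
$$
\Phi(f)=[P\,f(\psi,\kappa)]_g\in\CH^g(\mg{g,n}).
$$

\subsection{The group is cyclic}
For $a,b\in\Z$ put $\theta_{a,b}=(\phi_{a+b}-\phi_a\phi_b)/z$. For $a\in\Z^n$ put $\Theta_i(a,b)=\theta_{a_i,b}(z_i)\prod_{j\neq i}\phi_{a_j}(z_j)$.

\begin{lemma}
If $|a|+b=2g-1$, then
\begin{equation}\label{push}
\Phi\Big(\phi_a\cdot\pi_*\phi_b(K)-\sum_i\Theta_i(a,b)\Big)=0.
\end{equation}
If $|a|=2g-2$ and all $a_i\geq0$, then
\begin{equation}\label{pushK}
\Phi\Big(\phi_a\cdot\big(\kappa_0+\kappa_1-\sum_ia_iz_i\big)\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
On $\cC$, Lemma \ref{picard}(a) expresses $\Omega(a,b)/P$ as a formal series in the $\psi_i$, $K$ and $D_i$. Modulo the relations $D_iD_j=0$ for $i\neq j$, $D_iK=D_i\psi_i$ and $D_i^2=-D_i\psi_i$, it has the form $A(\psi,K)+\sum D_iB_i(\psi)$.

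We find $A$ and $B_i$ by substitutions which respect these relations. Setting all $D_i=0$ gives $A=\phi_a(\psi)\phi_b(K)$. Setting $K=\psi_i$, $D_i=-\psi_i$ and $D_j=0$ for $j\neq i$ turns each factor $1+kK-\sum a_jD_j$ into $1+(a_i+k)\psi_i$. This gives $A(\psi,\psi_i)-\psi_iB_i=\phi_{a+b\mathbf 1_i}(\psi)$. Hence $B_i=-\Theta_i(a,b)$.

Now \eqref{push} is the pushforward of $[\Omega(a,b)]_{g+1}=0$. Since $\theta_{a,1}=a\phi_a$, equation \eqref{pushK} is the pushforward of $K[\Omega(a,1)]_g=0$.
\end{proof}

\begin{lemma}\label{symmetric}
The map $\Phi$ is invariant under permutations of the $z_i$.
\end{lemma}

\begin{proof}
Apply \eqref{push} with $(a_1,a_2)=(-1,0)$ and with $(a_1,a_2)=(0,-1)$, and subtract. Since $\theta_{0,b}=0$, we get
$$
\Phi\Big(\big(\theta_{-1,b}(z_1)-\theta_{-1,b}(z_2)\big)\prod_{i\geq3}\phi_{a_i}(z_i)\Big)=0\qquad\text{for }\sum_{i\geq3}a_i=2g-b.
$$
By Lemma \ref{span}(b), the product may be replaced by any monomial $\mu$ in $z_3,\dots,z_n$. We have $\theta_{-1,1}+\dots+\theta_{-1,b}=(1-\phi_b)/z$, so Lemma \ref{span}(a) gives $\Phi(z_1^k\mu)=\Phi(z_2^k\mu)$ for all $k$.

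The same holds for any two indices, so an exponent can always be moved to an unused variable. A monomial of degree at most $g$ has an unused variable, so such moves realize every permutation. Thus $S_n$ acts trivially on $T^g_0$. By Proposition \ref{kappa}, this group contains all values of $\Phi$, including those which involve $\kappa$ classes.
\end{proof}

By symmetry, $\Phi$ extends uniquely to any number of variables $z_i$. Lemma \ref{picard}(c) and equations \eqref{push} and \eqref{pushK} remain true whenever $a$ has at most $n$ nonzero entries. This is automatic if all $a_i\geq0$ and $|a|\leq2g+1$. In particular, the restriction of $\Phi$ to $\Z[z_0,z_1,\dots]$ is admissible.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We obtain a surjection $G_g\to T^g_0$. By Proposition \ref{kappa}, $\cR^g\subseteq T^g_0$. By Lemma \ref{beta}, $T^g_0$ is spanned by $\psi$ monomials of degree $g$, so the two groups are equal. Using Proposition \ref{universal}, let $\eta$ be the image of $1/N_g$.
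\end{proof}

\subsection{The upper bound on the order}

\begin{proposition}\label{twelve}
If $\sum j_i=g-1$, then $12\beta_1\prod_i(2j_i-1)!!\,\beta_{j_i}$ maps to zero in $\cR^g(\mg{g,n})$.
\end{proposition}

\begin{proof}
Let $q$ be a homogeneous polynomial of degree $2g-2$ in the differences of $u_1,\dots,u_m$. Then $\br q$ has order at least $g-1$. Put
$$
Q=[\br q]_{g-1},\qquad \xi=\Phi(z_0Q),\qquad \zeta=\Phi\Big(\big(\kappa_1+\sum_{i=1}^mz_i\big)Q\Big),
$$
and $c=2g-2+m$. We will show that $12\xi=0$. This suffices: we may take $q$ to be a product, in disjoint sets of variables, of factors of the form $\prod_{k=2}^{2j+1}(u_1-u_k)$, and such a factor contributes $(2j-1)!!\,z_1^j$ to $Q$.

Admissibility gives $\Phi\br{u_iq}=0$ for all $i$. Since $\phi_k=1+\binom{k+1}2z+O(z^2)$, the case $i=0$ shows that
\begin{equation}\label{shift}
\Phi\br{u_0^kq}=\Big(\binom{k+1}2-1\Big)\xi\qquad\text{for }k\geq0.
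\end{equation}
Apply \eqref{pushK} to the monomials of $q$, using $-az\phi_a=(1+z)\phi_a-\phi_{a+1}$. The result is $c\,\Phi\br q+\zeta=0$, so that $\zeta=c\xi$.

Next apply \eqref{push}, with $b=-2$, to the monomials of $f=u_0^3q$. We have
$$
-\theta_{a,-2}=\frac{\phi_a}{1-z}+a\phi_{a-1}+(a-1)\phi_{a-2}.
$$
Writing $\partial_i=\partial/\partial u_i$, we get
\begin{equation}\label{three}
\Phi\Big(\br f\Big(\sum_{j\geq0}\kappa_j+\sum_{i=0}^m\frac1{1-z_i}\Big)\Big)
+\sum_{i=0}^m\Phi\br{\partial_if}+\sum_{i=0}^m\Phi\br{\partial_i(f/u_i)}=0.
\end{equation}
By \eqref{shift}, the first term is $5(c+1)\xi+\zeta+\xi=(6c+6)\xi$. Since $\sum\partial_iq=0$, the second is $3\Phi\br{u_0^2q}=6\xi$.

In the third term, $i=0$ contributes $2\Phi\br{u_0q}=0$. For $i\geq1$ put $w_i=u_i-u_0=v_i-v_0$, so that
$$
u_0^3/u_i=u_0^2-u_0w_i+w_i^2-w_i^3/u_i.
$$
The polynomial part contributes zero by admissibility. Modulo $\m^{2g+1}$, the rest of $\partial_i(f/u_i)$ is $-\partial_i(w_i^3q)\in\m^{2g}$. By Lemma \ref{gauss}, we may replace $w_i^3$ by $v_i^3+3v_0^2v_i$, and only the monomials $\prod v_k^{2j_k}$ of $q$ matter. If such a monomial contributes $\mu$ to $Q$, then its contribution to $\Phi\br{\partial_i(w_i^3q)}$ is
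$$
(2j_i+3)(2j_i+1)\,\Phi(z_i\mu)+3(2j_i+1)\,\Phi(z_0\mu).
$$
The coefficient of $\mu$ is divisible by $(2j_i-1)!!$, so these two summands are equal by \eqref{step} with $j=j_i+1$. Since $\sum_{i=1}^m(2j_i+1)=c$, the third term of \eqref{three} is $-6c\xi$. Therefore \eqref{three} reads $12\xi=0$.
\end{proof}

\begin{corollary}\label{upper}
The order of $\eta$ divides $2\den(B_{2g})$.
\end{corollary}

\begin{proof}
Under $G_g\cong\frac1{N_g}\Z$, the elements of Proposition \ref{twelve} are the numbers $4\prod1/(2j_i+1)$ with $\sum j_i=g-1$. These generate $\frac4{N_{g-1}}\Z$. This is clear for $g=1$, and otherwise follows from Lemma \ref{beta} and Proposition \ref{universal} for $g-1$. Finally, $4N_g/N_{g-1}=2\den(B_{2g})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
The class $K+\sum D_i$ restricts to zero on each $D_i$. By excision, $\alpha\mapsto\pi_*((K+\sum D_i)\alpha)$ defines a map $\CH(\mg{g,k+1})\to\CH(\mg{g,k})$. Its composite with pullback is multiplication by $2g-2+k$. Taking $k=n,\dots,2g+2$ gives (a).

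For (b), glue a disk with $2g+3$ marked points to the boundary. This gives a map $B\Gamma\to\mg{g,2g+3}(\mathbb C)$ which preserves the $\kappa_j$ and kills the $\psi_i$. By Theorem \ref{main}(a) and (b), every tautological class of degree at least $g$ is a polynomial in the $\psi_i$ without constant term.
\end{proof}

\section{Lower bounds on the order}
To show that a class is nonzero on $\mg{g,n}$, we need a functional which kills \textit{all} cycles supported on the boundary, whether or not they are tautological.

\subsection{The prime 2}
We would like to restrict to a hyperelliptic curve marked at $n$ distinct Weierstrass points, but there are only $2g+2$ of them. However, a class of low degree involves only a few markings at a time. The argument resembles the degree lower bounds for the pigeonhole principle \cite{Raz98}, and it uses the projectors of \cite{GS95}.

\begin{proposition}\label{two}
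In characteristic other than 2, the class $\psi_1^g$ is nonzero in $\CH^g(\mg{g,n})/2$ for all $g,n\geq1$.
\end{proposition}

\begin{proof}
We may assume that the field is algebraically closed. Let $Y$ be the $(n-1)$st fiber power of the universal curve over $\mg{g,1}$. Then $\mg{g,n}\subseteq Y$ is the complement of the diagonals $\Delta_{ij}$. Each diagonal is a section of a projection, so the kernel of $\CH^g(Y)\to\CH^g(\mg{g,n})$ is spanned by the classes $\Delta_{ij}\gamma$ with $\gamma\in\CH^{g-1}(Y)$. It suffices to find a functional $\epsilon$ on $H^{2g}_{\text{\'et}}(Y,\F_2)$ which kills these classes but not $\psi_1^g$.

For $i\geq2$, let $e_i$ be pullback along the map $Y\to Y$ which replaces $s_i$ by $s_1$. The $e_i$ are commuting idempotents. Hence each cohomology class is a sum $\alpha=\sum\alpha_I$ over $I\subseteq\{2,\dots,n\}$, where
$$
\alpha_I=\prod_{i\in I}(1-e_i)\prod_{i\notin I}e_i\,\alpha.
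$$
The class $\alpha_I$ \textit{depends only on $I$}, meaning that it is pulled back from the fiber power indexed by $I$. On $\mg{g,1}$, the section splits $R\pi_*\F_2$ as $\F_2\oplus\mathcal N$, with $\mathcal N$ in degrees 1 and 2. By the K\"unneth formula, $\alpha_I$ lies in $H^*(\mg{g,1},\mathcal N^{\otimes I})$. So $\alpha_I=0$ when $|I|$ exceeds the cohomological degree of $\alpha$.

For $|I|\leq2g$, take a hyperelliptic curve on which $s_1$ and the $s_i$ with $i\in I$ are distinct Weierstrass points, and the remaining $s_i$ equal $s_1$. The involution gives a map $B\mu_2\to Y$, and so a functional
$$
\chi_I:H^{2g}(Y,\F_2)\to H^{2g}(B\mu_2,\F_2)=\F_2.
$$
It is independent of the choices, because they all occur in one family over the connected variety of $2g+2$ ordered branch points in $\mathbb A^1$. In particular, $\chi_I(\alpha)=\chi_J(\alpha)$ if $I\subseteq J$ and $\alpha$ depends only on $I$.

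Define $\epsilon(\alpha)=\sum_{|I|\leq2g}\chi_I(\alpha_I)$. If $\alpha$ depends only on a set $J$ with $|J|\leq2g$, then
$$
\epsilon(\alpha)=\sum_{I\subseteq J}\chi_J(\alpha_I)=\chi_J(\alpha).
$$
Taking $J=\emptyset$ gives $\epsilon(\psi_1^g)=1$. On the other hand, $\Delta_{ij}\gamma$ is the sum of the $\Delta_{ij}\gamma_I$ with $|I|\leq2g-2$. Such a term depends only on $J=(I\cup\{i,j\})\setminus\{1\}$. It is killed by $\chi_J$, since $s_i\neq s_j$ on the curve defining $\chi_J$.
\end{proof}

\subsection{Odd primes}
We work over $\mathbb C$ and fix a prime $p=2h+1$. Let $\pi':\cC'\to\mg{h,1}$ be the universal curve, with section $D'$, canonical class $K'$ and cotangent class $\psi'$.

There are $h$ pointed curves $H_1,\dots,H_h$ of genus $h$ with an action of $\mu_p$, which we normalize so that $\psi'$ restricts to $t\in\CH(B\mu_p)=\Z[t]/(pt)$. Let $Y$ be a smooth quotient stack. A class $\gamma$ on $Y\times\mg{h,1}$ restricts at $H_s$ to an element $\gamma_s(t)$ of $\CH(Y\times B\mu_p)/p=(\CH(Y)/p)[t]$. The following is proved in Appendix \ref{appendix}.

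\begin{proposition}\label{weights}
There are $w_1,\dots,w_h\in\F_p$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_sw_s\gamma_s(t)$ is divisible by $t^{h-1}$ for all $Y$ and $\gamma$.
\item $\sum_sw_s\gamma_s(t)\neq0$ for $Y$ a point and $\gamma=\pi'_*(K'+D')^h$.
\end{enumerate}
\end{proposition}

For $\nu\in\CH^1(Y)$, we may therefore define
$$
W_\nu(\gamma)=\Big(t^{1-h}\sum_sw_s\gamma_s(t)\Big)\Big|_{t=-\nu}\in\CH(Y)/p.
$$
This map is $\CH(Y)$-linear and kills all multiples of $\nu+\psi'$. It commutes with pullback and proper representable pushforward in $Y$, provided that $\nu$ is pulled back.

\begin{proposition}\label{handle}
For $k\geq0$ and $n\geq3$, there is an additive map $\Sigma:\CH^d(\mg{k+h,n})/p\to\CH^{d-h}(\mg{k,n})/p$ and a constant $c\in\F_p^\times$ such that
$$
\Sigma\Big(\prod_{i\in I}\psi_i^h\Big)=c\sum_{i\in I}\ \prod_{l\in I\setminus\{i\}}\psi_l^h\qquad\text{for all }I\subseteq\{1,\dots,n\}.
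$$
\end{proposition}

\begin{proof}
Let $\pi:\cC\to\mg{k,n}$ be the universal curve. Regard $\cC$ and $\cC'$ as open substacks of $\mgbar{k,n+1}$ and $\mgbar{h,2}$. Gluing gives maps
$$
j_0:\cC\times\mg{h,1}\to\mgbar{k+h,n},\qquad j_i:\mg{k,n}\times\cC'\to\mgbar{k+h,n}\quad(1\leq i\leq n).
$$
The map $j_0$ attaches a genus $h$ curve at the moving point of $\cC$. The map $j_i$ attaches it at $s_i$, and the moving point of $\cC'$ becomes the $i$th marking.

The union $U$ of $\mg{k+h,n}$ with the images of these maps is open, and the maps embed smooth divisors in $U$. Their normal classes are
$$
-(K+\textstyle\sum_iD_i+\psi')\qquad\text{and}\qquad-(\psi_i+\psi'+D').
$$
The divisors $j_1,\dots,j_n$ are disjoint. Each $j_i$ meets $j_0$ transversely along $Z_i=D_i\times\mg{h,1}=\mg{k,n}\times D'$. For $\alpha\in\CH(U)$ put
$$
\Sigma(\alpha)=\pi_*W_K(j_0^*\alpha)+\sum_{i=1}^nW_{\psi_i}(\pi'_*j_i^*\alpha).
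$$
If $\alpha=j_{0*}\gamma$, the first term is $-\sum_iW_{\psi_i}(\gamma|_{Z_i})$, and the remaining terms cancel it. If $\alpha=j_{i*}\gamma$, the first term is $W_{\psi_i}(\gamma|_{Z_i})$, the $i$th term cancels it, and the others vanish. By excision, $\Sigma$ descends to $\CH(\mg{k+h,n})/p$.

Now let $\alpha=\prod_{i\in I}\psi_i^h$. We have $j_i^*\psi_i=K'+D'$, and $j_i^*\psi_l=\psi_l$ for $l\neq i$. So the $i$th term is zero for $i\notin I$. For $i\in I$ it is $c'\prod_{l\in I\setminus\{i\}}\psi_l^h$, where $c'\neq0$ by Proposition \ref{weights}(b).

The class $j_0^*\alpha=\prod_{i\in I}(\psi_i+D_i)^h$ is pulled back from $\cC$. If $h\geq2$, then $W_K$ kills it and $c=c'$. If $h=1$, then $c'=w_1$ and the first term is $w_1\sum_{i\in I}\prod_{l\in I\setminus\{i\}}\psi_l$. In that case $c=2w_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The upper bound is Corollary \ref{upper}, and the order is even by Proposition \ref{two}.

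Let $p=2h+1$ divide $\den(B_{2g})$, with $p(p-1)>2g$. Then $g=rh$ with $r<p$. A rational equivalence in characteristic zero is defined over a field which embeds in $\mathbb C$, so we may work over $\mathbb C$. Applying Proposition \ref{handle} $r$ times sends $\psi_1^h\cdots\psi_r^h$ to a unit multiple of $r!$ in $\CH^0(\mg{0,n})/p=\F_p$. Hence this multiple of $\eta$ is not divisible by $p$, and so $p$ divides the order of $\eta$.
\end{proof}

\appendix
\section{Automorphisms of order $2h+1$}\label{appendix}

Let $p=2h+1$ be prime, and let $\mu_p$ act faithfully on a pointed complex curve of genus $h$. By Riemann-Hurwitz, the quotient is $\mathbb P^1$ and there are three fixed points. Normalize the weights on the cotangent lines to be $1,a,b\in\F_p^\times$, with weight 1 at the marked point. The local monodromies multiply to the identity, so $1+a^{-1}+b^{-1}=0$.

Such pointed curves correspond to the unordered solutions $\{a,b\}$. There are $p-2$ ordered solutions, exactly one of which has $a=b$. This gives the $h$ curves $H_s$. The numbers $y_s=a+b=-ab$ determine $\{a,b\}$, so they are distinct.

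\begin{proof}[Proof of Proposition \ref{weights}]
For $h=1$ take $w_1=1$. Assume from now on that $h\geq2$.

Choose an odd prime $\ell$ which is a primitive root modulo $p^2$. Then $p$ divides the order of $G=\Sp_{2h}(\F_\ell)$ exactly once. Fix a subgroup $\mu_p\subseteq G$. It acts irreducibly on $\F_\ell^{2h}$, because the $p$th cyclotomic polynomial is irreducible over $\F_\ell$.

By \cite{Del85}, the normalization of $\overline M_h$ in the moduli space of curves with symplectic level $\ell$ structure is a projective variety, and the universal curve extends to a stable curve over it. Let $X$ be a $G$-equivariant resolution of the total space of this stable curve, which is an isomorphism over the smooth curves. It is smooth and projective of dimension $3h-2$, and there is a map $[X/G]\to\mgbar{h,1}$.

We claim that $\mu_p$ has no fixed point over the boundary. The stabilizer of a boundary point of the normalization is the local monodromy group. If the curve has a nonseparating node, this group preserves the span of the vanishing cycles, a proper nonzero subspace of $\F_\ell^{2h}$. Otherwise it permutes the summands given by the components of positive genus. There are at least 2 and at most $h<p$ of these, so an element of order $p$ preserves each of them. Both cases contradict irreducibility.

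Hence the fixed points lie over the $H_s$, and are isolated. The fiber of $X$ over $H_s$ is the quotient of $G$ by a subgroup of order divisible by $p$, so its size is prime to $p$. The number $n_s$ of fixed points in it is therefore prime to $p$.

At a fixed point $x$ over $H_s$, the class $\psi'$ restricts to $c_xt$ for some $c_x\in\F_p^\times$. The Euler class of $T_xX$ is $e_s(c_xt)^{3h-2}$, where $e_s\in\F_p^\times$ depends only on $s$. Put $w_s=n_s/e_s\neq0$.

Extend $\gamma$ to $Y\times\mgbar{h,1}$, and write $\gamma_s(t)=\sum_k\gamma_{s,k}t^k$. Fix $k\leq h-2$. The equivariant pushforward of $\gamma\,(\psi')^{h-2-k}$ from $Y\times X$ to $Y$ is a polynomial in $t$. The class $t$ is nilpotent on the locus where $\mu_p$ acts freely, so the localization formula computes this pushforward modulo $p$ as
$$
\sum_s\sum_{x\text{ over }H_s}\frac{\gamma_s(c_xt)\,(c_xt)^{h-2-k}}{e_s(c_xt)^{3h-2}}.
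$$
Since $c_x^{2h}=1$, the coefficient of $t^{-2h}$ is $\sum_sw_s\gamma_{s,k}$. This coefficient must vanish, which proves (a).

By localization on $H_s$, the class $\pi'_*(K'+D')^{j+1}$ restricts to $-(a^j+b^j)t^j$. Newton's identities express $a^j+b^j$ as a polynomial in $y_s$ of degree exactly $j$, with coefficients independent of $s$. By (a), we get $\sum_sw_sy_s^j=0$ for $j\leq h-2$. The $h$ numbers $y_s$ are distinct and the $w_s$ are nonzero, so the Vandermonde determinant shows that $\sum_sw_sy_s^{h-1}\neq0$. This proves (b).
\end{proof}

\end{document}
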